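\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Where are Schubert varieties local complete intersections?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Schubert variety of any complex semisimple group to be a local complete intersection (lci) at a given point. The normal space to the open cell embeds in the quotient of an irreducible representation by a Demazure module, and root operators carry it down the Bruhat order. A point is lci exactly when, on the interval above it, the result does not depend on the path taken. A second form of the criterion uses only one path and the Kostant--Kumar polynomial. Applications include minimal equations and product formulas at all lci points, and a geometric reason that ordinary pattern avoidance governs the lci property in type A.
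\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to decide, in every Lie type, at which points a Schubert variety is a local complete intersection.

Let $G$ be a simply connected complex semisimple group with Borel subgroup $B$, maximal torus $T$, positive roots $\Phi^+$, and Weyl group $W$. For $w\in W$, the {\bf Schubert variety} $X_w\subseteq G/B$ is the closure of the $B$-orbit of the point $e_w=wB$. Every point of $X_w$ is a $B$-translate of some $e_v$ with $v\le w$, so it is enough to examine these points.

For $\mathrm{GL}_n$, Lakshmibai and Sandhya \cite{LS} characterized the smooth Schubert varieties by two forbidden patterns, and \'Ulfarsson and Woo \cite{UW} characterized the lci ones by six. The latter paper asks for the lci locus of every Schubert variety and for a characterization in the other types \cite[Section 7]{UW}. It names the lack of explicit local equations as the obstacle outside type A, and the survey \cite{WY} lists the locus as open even in type A. Smoothness, by contrast, has type-independent tests due to Polo \cite{Po}, Kumar \cite{Ku}, and Peterson and Carrell--Kuttler \cite{CK}. For recent work on the Gorenstein property, see Li--Rietsch--Yang \cite{LRY} and Dou \cite{Do}.

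Our criterion uses the following construction. Fix a dominant weight $\lambda$ with $\langle\lambda,\alpha_i^\vee\rangle>0$ whenever $ws_i>w$. The sum $\rho$ of the fundamental weights always qualifies. Let $V$ be the irreducible representation of highest weight $\lambda$, let $\xi_w\in V$ be a nonzero vector of weight $w\lambda$, and let $V_w$ be the {\bf Demazure module} spanned by $B\xi_w$. Write $E_\beta$ for a root vector, and put
\[
Q=V/V_w,\qquad \Phi_w=\{\gamma\in\Phi^+\mid w^{-1}\gamma\in\Phi^+\},\qquad c=\#\Phi_w=\operatorname{codim}X_w .
\]
We will see that
\[
\Theta_w=\bigwedge_{\gamma\in\Phi_w}E_{-\gamma}\,\xi_w\ \in\ {\textstyle\bigwedge^c}Q
\]
is not zero. Take a saturated chain $w=y_0>y_1>\dots>y_m=y$ in Bruhat order, with $y_j=s_{\beta_j}y_{j-1}$ and $\beta_j\in\Phi^+$. The {\bf translate} of $\Theta_w$ along this chain is
\[
E_{\beta_m}^{k_m}\cdots E_{\beta_1}^{k_1}\Theta_w ,
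\]
where each exponent in turn is the largest one giving a nonzero vector. A translate is a weight vector, of weight $\wt\Theta_w+\sum k_j\beta_j$.

\begin{theorem}\label{thm:main}
For $v\le w$, the following are equivalent.
\begin{enumerate}
\item $X_w$ is lci at $e_v$.
\item For each $y\in[v,w]$, the translates of $\Theta_w$ along all saturated chains from $w$ to $y$ are proportional.
\item For each $y\in[v,w]$, these translates all have the same weight.
\end{enumerate}
\end{theorem}

One chain suffices if we also use the $K$-polynomial $\cK_{v,w}$ of $X_w$ at $e_v$, which is computed by the recursion of Kostant and Kumar \cite{KK}.

\begin{theorem}\label{thm:one}
For $v\le w$, the variety $X_w$ is lci at $e_v$ if and only if there is a weight $\sigma$ such that
\begin{enumerate}
\item[(a)] $\cK_{v,w}(t)=(-1)^c\,t^\sigma\,\cK_{v,w}(t^{-1})$, and
\item[(b)] $c\,v\lambda-\sigma$ is a weight of the $B$-module generated by $\Theta_w$.
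\end{enumerate}
In place of {\rm(b)} one may require that the translate along one arbitrarily chosen saturated chain from $w$ to $v$ have weight $c\,v\lambda-\sigma$.
\end{theorem}

For the whole variety, all the exponents can be written down in advance.

\begin{corollary}\label{cor:global}
Let $w=s_{i_1}\cdots s_{i_\ell}$ be a reduced word. Then $X_w$ is lci if and only if there is an integral weight $\mu$ with the following two properties.
\begin{enumerate}
\item[(a)] $\langle\mu,\gamma^\vee\rangle=1$ for every $\gamma\in\Phi^+$ with $\ell(ws_\gamma)=\ell(w)-1$.
\item[(b)] With $\chi=c\lambda-\rho+\mu$, the integers $k_j=\langle s_{i_{j+1}}\cdots s_{i_\ell}\chi,\alpha_{i_j}^\vee\rangle$ are nonnegative, and
\[
E_{\alpha_{i_\ell}}^{k_\ell}\cdots E_{\alpha_{i_1}}^{k_1}\Theta_w\neq0 .
\]
\end{enumerate}
\end{corollary}

The idea of translating along $T$-curves and comparing the results is Peterson's, as developed by Carrell and Kuttler \cite{CK}; see also \cite{RSW}. They translate tangent spaces inside the tangent bundle of $G/B$, so their translates disagree at every generic singularity, even that of a quadric cone. We translate normal spaces inside $Q$, a module already implicit in Polo's description of tangent spaces. A limit in $Q$ can detect an equation that has no linear term, and for this reason our translates continue to agree at singular lci points. The proof of Theorem~\ref{thm:one} uses the classical comparison between the determinant of the conormal module and the canonical module, as in \cite{EM}.

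We should be plain about what is not achieved. Our criteria are exact and need no local equations as input, but they require linear algebra in $Q$, which can be large. We do not obtain lists of forbidden patterns. We also settle only in part the question in \cite{UW} of whether $K$-polynomials alone detect lci points.

Section 2 fixes notation and recalls the facts we use. Section 3 gives the geometric meaning of translates. Sections 4 and 5 prove that our conditions are sufficient and necessary. Section 6 contains the applications, and Section 7 some questions.

\section{Definitions}

\subsection{Local neighborhoods}
A variety is {\bf lci} at a point if its local ring there is the quotient of a regular local ring by a regular sequence. For a subvariety of codimension $c$ in a smooth variety, this says that its ideal is locally generated by $c$ elements. The lci locus is open.

Let $B_-$ be the opposite Borel subgroup, and put
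\[
\cU_v=vB_-B/B,\qquad \Omega_v=B_-vB/B\subseteq\cU_v,\qquad \cN_{v,w}=X_w\cap\Omega_v .
\]
Both $\cU_v$ and $\Omega_v$ are affine spaces. There is an isomorphism $\cU_v\cong\C^{\ell(v)}\times\Omega_v$ carrying $X_w\cap\cU_v$ to $\C^{\ell(v)}\times\cN_{v,w}$ \cite[Lemma A.4]{KL}. Schubert varieties are normal and Cohen--Macaulay \cite[Chapter 3]{BK}. Hence so is the {\bf Kazhdan--Lusztig variety} $\cN_{v,w}$, which is irreducible of dimension $\ell(w)-\ell(v)$. Every point of $\cN_{v,w}$ other than $e_v$ lies in a cell $Be_y$ with $v<y\le w$.

The {\bf degree} of a $T$-eigenfunction is its $T$-weight. The coordinates on $\cU_v$ have degrees $v\Phi^+$, and those on $\Omega_v$ have degrees $\Phi_v$. These gradings are positive, so every nonempty closed $T$-stable subset of $\cU_v$ contains $e_v$. If such a subset has positive dimension, it contains a $T$-curve through $e_v$ \cite[Section 2]{CK}. The $T$-curves in $\cN_{v,w}$ correspond to the roots $\beta\in\Phi_v$ with $s_\beta v\le w$.

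\subsection{Equations}
By our choice of $\lambda$, the variety $X_w$ is the preimage of a Schubert variety in the orbit $G/P\subseteq\mathbb P(V)$. Ramanathan \cite{Ra} proved that Schubert varieties are cut out of $G/P$ scheme-theoretically by linear forms. Let $L_\lambda$ be the pullback of $\mathcal O(1)$ and let $\cI$ be the ideal sheaf of $X_w$. Identifying $Q^*$ with $V_w^\perp\subseteq V^*$, we get a $B$-equivariant surjection
\begin{equation}\label{eq:ram}
Q^*\otimes L_\lambda^{-1}\longrightarrow\cI .
\end{equation}
On $\cU_v$ we regard $f\in Q^*$ as a function by dividing it by the coordinate dual to $\xi_v$. If $f$ has weight $-\nu$, this function has degree $v\lambda-\nu$.

\subsection{$K$-polynomials}
Let $S=\C[\cU_v]$ and $R=S/I=\C[X_w\cap\cU_v]$. The {\bf $K$-polynomial} $\cK_{v,w}$ is the Hilbert series of $R$ divided by that of $S$. Stanley \cite[Theorem 4.4]{St} proved that a positively graded Cohen--Macaulay domain is Gorenstein if and only if its Hilbert series is symmetric. So condition (a) of Theorem~\ref{thm:one} holds for some $\sigma$ exactly when $R$ is Gorenstein. The last module in the minimal free resolution of $R$ is then $S(-\sigma)$.

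In this case
\begin{equation}\label{eq:det}
\bigl({\textstyle\bigwedge^c}I/I^2\bigr)^{**}\cong\operatorname{Hom}_R\bigl(\operatorname{Ext}^c_S(R,S),R\bigr)\cong R(-\sigma).
\end{equation}
Indeed, the first two modules are reflexive, they agree on the smooth locus by adjunction, and $R$ is normal.

\section{Translates of the normal space}

Let $X_w^{\rm lci}$ be the lci locus of $X_w$. It is $B$-stable and open, so if it contains $e_v$, it contains $e_y$ for every $y\in[v,w]$. On it, $\cI/\cI^2$ is a vector bundle of rank $c$. Dualizing \eqref{eq:ram} gives a $B$-equivariant morphism
\[
N\colon X_w^{\rm lci}\longrightarrow \mathrm{Gr}(c,Q).
\]
By Nakayama's lemma, for $x\in X_w^{\rm lci}$ and $f_1,\dots,f_c\in Q^*$,
\begin{equation}\label{eq:gen}
f_1,\dots,f_c\text{ generate }\cI\text{ at }x\iff f_1\wedge\dots\wedge f_c\text{ is nonzero on }{\textstyle\bigwedge^c}N(x).
\end{equation}

\begin{lemma}\label{lem:top}
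The vector $\Theta_w$ spans $\bigwedge^cN(e_w)$.
\end{lemma}

\begin{proof}
The variety $X_w$ is smooth at $e_w$. The tangent vectors given by $E_{-\gamma}$ for $\gamma\in\Phi_w$ form a basis of its normal space there. The derivative of $f\in Q^*$ along $E_{-\gamma}$ is $f(E_{-\gamma}\xi_w)$. Hence the classes of the vectors $E_{-\gamma}\xi_w$ form a basis of $N(e_w)$.
\end{proof}

If $\Theta\in\bigwedge^cQ$ is nonzero and $k$ is maximal with $E_\beta^k\Theta\ne0$, then in projective space
\begin{equation}\label{eq:lim}
[E_\beta^k\Theta]=\lim_{a\to\infty}[\exp(aE_\beta)\Theta].
\end{equation}
Since the Grassmannian is closed, every translate is the Pl\"ucker vector of a $T$-stable subspace of $Q$ of dimension $c$.

\begin{lemma}\label{lem:limit}
Let $\Theta$ be the translate of $\Theta_w$ along a saturated chain ending with $y'>y$, and suppose that $X_w$ is lci at $e_{y'}$. Then $[\Theta]$ is the limit of $\bigwedge^cN(x)$ as $x$ tends to $e_y$ along the curve $\cN_{y,y'}$. If $X_w$ is also lci at $e_y$, then $\Theta$ spans $\bigwedge^cN(e_y)$.
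\end{lemma}

\begin{proof}
By Lemma~\ref{lem:top} and induction on the length of the chain, the translate at $y'$ spans $\bigwedge^cN(e_{y'})$. Write $y=s_\beta y'$. For $a\neq0$, the points $\exp(aE_\beta)e_{y'}$ run through $\cN_{y,y'}\setminus\{e_y\}$, and they tend to $e_y$ as $a\to\infty$. The first claim follows from \eqref{eq:lim} and the equivariance of $N$. The second follows by continuity.
\end{proof}

\begin{example}\label{ex:52431}
Let $G=\mathrm{SL}_5$, $w=52431$, and $V=\bigwedge^2\C^5$. Write $ij$ for the wedge of the $i$-th and $j$-th standard basis vectors. Then $Q$ has basis $34,35,45$, and $N(e_w)=\langle35,45\rangle$.

The permutation $v=21543$ has six covers in $[v,w]$. Each exchanges the value $1$ or $2$ with a value $j\in\{3,4,5\}$. The variety $X_w$ is smooth at such a cover, and $N$ is spanned there by the two basis vectors involving $j$. The corresponding root vector acts as zero on $Q$. So the translates at $v$ give the three planes
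\[
\langle34,35\rangle,\qquad\langle34,45\rangle,\qquad\langle35,45\rangle,
\]
and $X_w$ is not lci at $e_v$. Indeed, $\cN_{v,w}$ is the variety of $2\times3$ matrices of rank at most one.
\end{example}

\section{Sufficiency}

Both sufficiency proofs end with the following lemma.

\begin{lemma}\label{lem:conn}
Let $I$ be a homogeneous prime ideal of height $c$ in a positively graded polynomial ring $S$, and let $X$ be its zero set. Suppose that homogeneous elements $f_1,\dots,f_c\in I$ generate $I$ at every point of $X$ outside a closed subset of codimension at least two in $X$. Then $I=\langle f_1,\dots,f_c\rangle$.
\end{lemma}

\begin{proof}
The zero set of the $f_i$ has $X$ as a component. Let $Y$ be the union of its other components, and suppose that $Y\ne\emptyset$. Then $X\cap Y$ contains the origin, and it has dimension at most $\dim X-2$ by hypothesis.

Grothendieck's connectedness theorem \cite[Exp.~XIII, Th.~2.1]{Gr} says that $c$ equations in a complete local domain of dimension $n$ define a scheme that is connected in dimension $n-c-1$. Applied to the completion of $S$, it gives $\dim(X\cap Y)\ge\dim X-1$. This is a contradiction, so $Y$ is empty.

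The $f_i$ therefore form a regular sequence, and the ideal they generate has no embedded primes. This ideal agrees with $I$ at the generic point of $X$, so it equals $I$.
\end{proof}

\subsection{Path independence}

\begin{proposition}\label{prop:path}
In Theorem~\ref{thm:main}, condition {\rm(3)} implies condition {\rm(1)}.
\end{proposition}

\begin{proof}
We use induction on $d=\ell(w)-\ell(v)$. If $d\le1$, then $X_w$ is smooth at $e_v$ by normality. So let $d\ge2$. By induction, $X_w$ is lci at every point of $U=\cN_{v,w}\setminus\{e_v\}$.

Let $y_1,\dots,y_m$ be the covers of $v$ in $[v,w]$. Each $C_j=\cN_{v,y_j}\setminus\{e_v\}$ is a single $T$-orbit. Let $\Theta_j$ be a translate along a chain ending with $y_j>v$. Choose $c$ weight vectors of $Q^*$ whose wedge $F_j$ is nonzero on $\Theta_j$. We view $F_j$ as a section of the line bundle $\bigwedge^c(\cI/\cI^2)$ on $U$. It is homogeneous of degree $c\,v\lambda-\wt\Theta_j$, and by hypothesis this degree does not depend on $j$. By Lemma~\ref{lem:limit} and \eqref{eq:gen}, the section $F_j$ is nonzero at the points of $C_j$ near $e_v$, and hence on all of $C_j$.

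Let $Z\subseteq U$ be the zero locus of $F_1$. We show that $Z$ is empty.

First we show that $Z$ meets no $C_j$. Suppose that $F_1$ is nonzero on $C_i$, and that $y_i$ and $y_j$ are distinct and have a common cover $y\le w$. The surface $\Sigma=\cN_{v,y}$ contains the curves $C_i$ and $C_j$, whose weights are not proportional, so $T$ has a dense orbit on $\Sigma$. Neither $F_1$ nor $F_j$ vanishes identically on $\Sigma$. Their ratio is a $T$-invariant rational function on $\Sigma$, so it is a nonzero constant. Hence $F_1$ is nonzero on $C_j$. Bruhat intervals are shellable \cite{BW}, so the elements of $[v,w]$ of ranks one and two form a connected graph. Therefore $F_1$ is nonzero on every $C_j$.

Now suppose that $Z\ne\emptyset$, and choose $y\in[v,w]$ minimal such that $Z$ meets $\cN_{v,y}$. Let $Y$ be a component of the closure of $Z\cap\cN_{v,y}$. It is $T$-stable and has positive dimension. Since $Z$ is locally defined by one equation, $\dim Y\ge\ell(y)-\ell(v)-1$.

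If $\ell(y)-\ell(v)\le2$, then every $T$-curve of $\cN_{v,y}$ is the closure of some $C_j$, because a reflection changes length by an odd number. The variety $Y$ contains such a curve, contrary to the previous step.

If $\ell(y)-\ell(v)\ge3$, then $\dim Y\ge2$. In the representation of highest weight $\rho$, the coordinate dual to the extremal vector of weight $y\rho$ vanishes on $X_y$ exactly along the union of the $X_{y'}$ with $y'<y$. In particular it vanishes at $e_v\in Y$, so its zero set on $Y$ has positive dimension. Thus $Z$ meets $\cN_{v,y'}$ for some $y'<y$, contrary to the choice of $y$.

Hence $Z$ is empty, and the $c$ factors of $F_1$ generate the ideal of $\cN_{v,w}$ in $\Omega_v$ at every point of $U$. Since $d\ge2$, Lemma~\ref{lem:conn} shows that they generate this ideal.
\end{proof}

\subsection{A single weight}
Let $D_w\subseteq\bigwedge^cQ$ be the $B$-module generated by $\Theta_w$. It contains every translate.

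\begin{proposition}\label{prop:weight}
Suppose that condition {\rm(a)} of Theorem~\ref{thm:one} holds, and let $\nu$ be a weight of $D_w$. Then $c\,v\lambda-\sigma-\nu$ is a sum of roots in $v\Phi^+$. If this sum is zero, then $X_w$ is lci at $e_v$.
\end{proposition}

\begin{proof}
Choose weight vectors $f_1,\dots,f_c\in Q^*$ whose wedge $F$ has weight $-\nu$ and is not zero on $D_w$. Then $F(b\Theta_w)\ne0$ for some $b\in B$. By Lemma~\ref{lem:top} and \eqref{eq:gen}, the $f_i$ generate $\cI$ at $be_w$, and hence at the generic point of $X_w$.

So $F$ gives a nonzero element of $(\bigwedge^cI/I^2)^{**}$ of degree $c\,v\lambda-\nu$. By \eqref{eq:det}, this element is a generator times some nonzero $h\in R$ of degree $c\,v\lambda-\nu-\sigma$. This proves the first claim.

If that degree is zero, then $h$ is a nonzero constant. The $f_i$ then generate $I$ at every smooth point of $X_w\cap\cU_v$. The singular locus has codimension at least two, so Lemma~\ref{lem:conn} applies.
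\end{proof}

\section{Necessity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X_w$ is lci at $e_v$, then it is lci at $e_y$ for every $y\in[v,w]$. By Lemma~\ref{lem:limit}, every translate at $y$ spans $\bigwedge^cN(e_y)$. Thus (1) implies (2). Clearly (2) implies (3), and Proposition~\ref{prop:path} completes the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Proposition~\ref{prop:weight} shows that both forms of the condition are sufficient. Conversely, suppose that $X_w$ is lci at $e_v$, and let $\nu_1,\dots,\nu_c$ be the weights of $N(e_v)$. By \eqref{eq:gen} and the graded Nakayama lemma, $I$ is generated by a regular sequence with degrees $v\lambda-\nu_i$. The Koszul complex gives
\begin{equation}\label{eq:prod}
\cK_{v,w}=\prod_{i=1}^c\bigl(1-t^{v\lambda-\nu_i}\bigr).
\end{equation}
So (a) holds with $\sigma=c\,v\lambda-\sum\nu_i$. By Lemma~\ref{lem:limit}, every translate at $v$ has weight $\sum\nu_i=c\,v\lambda-\sigma$.
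\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Let $\partial$ be the sum of the Schubert divisors of $X_w$. We use three standard facts (see \cite{Ra,BK,LRY}):
\begin{itemize}
\item the canonical sheaves of $G/B$ and $X_w$ are $L_{-2\rho}$ and $L_{-\rho}(-\partial)$;
\item every line bundle on $X_w$ is the restriction of some $L_\mu$;
\item the divisor class of $L_\mu$ is $\sum\langle\mu,\gamma^\vee\rangle[X_{ws_\gamma}]$, where the sum is over the Schubert divisors, and these form a basis of the class group.
\end{itemize}
Thus a weight $\mu$ satisfying (a) exists exactly when $X_w$ is Gorenstein. Since lci varieties are Gorenstein, we may assume that such a $\mu$ exists.

The determinant of the normal bundle on the smooth locus then extends to a $T$-equivariant line bundle on $X_w$. Let $M$ be its tensor product with $L_{-c\lambda}$. By the facts above, $M\cong L_{-\chi}$, up to twisting the action by a character. Its fiber at $e_w$ has weight $\wt\Theta_w$, so its fiber at $e_y$ has weight
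\[
\wt\Theta_w+y\chi-w\chi .
\]
On the lci locus, the fiber of $M$ at $x$ is $\bigwedge^cN(x)$.

Suppose that $X_w$ is lci. Consider the chain $w>s_{i_1}w>s_{i_2}s_{i_1}w>\cdots$. Along its $j$-th step the displayed weight increases by $k_j\alpha_{i_j}$. By Lemma~\ref{lem:limit}, the $k_j$ are the exponents of the translate along this chain, so (b) holds.

Conversely, the vector in (b) lies in $D_w$ and has weight $\wt\Theta_w+\chi-w\chi$. This is the weight of $M$ at $e_{\rm id}$, which equals $c\lambda-\sigma$ by \eqref{eq:det}. By Proposition~\ref{prop:weight}, $X_w$ is lci at $e_{\rm id}$, and therefore everywhere.
\end{proof}

\begin{example}
Let $G=\mathrm{SL}_6$, $w=632541$, and $V=\bigwedge^3\C^6$, so that $c=4$. Condition (a) holds with $\mu=(3,2,1,2,1,0)$. Hence $X_w$ is Gorenstein, and $\chi=(2,2,2,0,0,0)$. The vector $\Theta_w$ is $\pm\,246\wedge256\wedge346\wedge356$, so the vector in (b) has weight $(2,2,2,2,2,2)$.

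A basis of $Q$ consists of the triples with at most one entry in $\{1,2,3\}$. The first three coordinates of a weight of $\bigwedge^4Q$ therefore add up to at most $4$. So the vector in (b) is zero, and $X_w$ is not lci.
\end{example}

\section{Remarks and applications}

\subsection{Minimal equations and local classes}
At the identity in type A, minimal equations and product formulas were found in \cite{UW}. The proof of Theorem~\ref{thm:one} gives them at every lci point in every type.

\begin{corollary}
Suppose that $X_w$ is lci at $e_v$. Let $N\subseteq Q$ be the subspace given by any translate at $v$, and let $\nu_1,\dots,\nu_c$ be its weights. Any $c$ weight vectors of $V_w^\perp$ restricting to a basis of $N^*$ minimally generate the ideal of $\cN_{v,w}$ in $\Omega_v$. The $K$-polynomial is given by \eqref{eq:prod}, and the multidegree is $\prod_i(v\lambda-\nu_i)$.
\end{corollary}

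The criteria also apply to Schubert varieties in $G/P$, by pulling back to $G/B$. They apply to Richardson varieties as well: by \cite{KWY}, $X_w\cap w_0X_{w_0u}$ is lci at $e_v$ if and only if $X_w$ is lci at $e_v$ and $X_{w_0u}$ is lci at $e_{w_0v}$.

\subsection{Why ordinary patterns appear}
\'Ulfarsson and Woo ask for a geometric reason that their theorem needs only ordinary patterns. They note that one would follow if torus-fixed loci of lci varieties were always lci. That statement is false. Any affine scheme $\{g_1=\dots=g_k=0\}$ is the fixed locus of the complete intersection $\{g_i=a_ib_i\}$, where the new variables $a_i$ and $b_i$ have weights $1$ and $-1$. The statement becomes true for a fixed locus that is irreducible and meets the smooth locus.

We use the pattern map of \cite{BB,BP}. Let $\Phi'$ be the set of roots in some linear subspace, and let $W'$ be its Weyl group, with positive roots $\Phi'\cap\Phi^+$ and Bruhat order $\le'$. Write $w=w'u$ with $w'\in W'$ and $\Phi'\cap\Phi^+\subseteq\Phi_u$. The element $w'$ is the {\bf pattern} of $w$.

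\begin{proposition}\label{prop:pattern}
Suppose that $y'u\le w$ implies $y'\le'w'$ for all $y'\in W'$. If $v'\le'w'$ and $X_w$ is lci at $e_{v'u}$, then $X_{w'}$ is lci at $e_{v'}$.
\end{proposition}

\begin{proof}
Let $T'\subseteq T$ be the identity component of the common kernel of $\Phi'$. The component $F$ of $(G/B)^{T'}$ through $e_w$ is the flag variety of the centralizer of $T'$. The set $X_w\cap F$ is a union of Schubert varieties of $F$, and by hypothesis it equals $X_{w'}$.

The torus $T'$ acts on the fibers of $\cI/\cI^2$ over the connected set $X_{w'}\cap X_w^{\rm lci}$. The invariant part has constant rank. At $e_w$ this rank is $\#(\Phi_w\cap\Phi')$, which is the codimension $c'$ of $X_{w'}$ in $F$.

So exactly $c'$ of the homogeneous minimal generators at $e_{v'u}$ are $T'$-invariant. The others vanish on $F$. Hence the scheme $X_w\cap F$ is a complete intersection near $e_{v'u}$. It is generically reduced, since the fixed scheme of the smooth locus of $X_w$ is smooth. It is therefore reduced there, and it equals $X_{w'}$.
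\end{proof}

In $S_n$, take $W'$ to be the stabilizer of one value. Deleting an entry shared by two permutations does not change whether they are comparable in Bruhat order, so the hypothesis holds. Deleting entries one at a time shows that every pattern of an lci permutation is lci. The necessity half of the theorem of \cite{UW} thus reduces to checking its six permutations.

\subsection{Detection by $K$-polynomials}
\'Ulfarsson and Woo also ask whether a product formula for the multidegree or the $K$-polynomial forces a point to be lci. For multidegrees the answer is no in type C. The symmetric $3\times3$ matrices of rank at most one form an open subset of a Schubert variety in the Lagrangian Grassmannian. This variety is $\C^3/\{\pm1\}$, and its multidegree is $4(t_1+t_2)(t_1+t_3)(t_2+t_3)$. It has codimension three but needs six equations.

For $K$-polynomials we have a partial positive answer in all types. Write $\C[\cN_{v,w}]=P/J$, where the variables of $P$ are a minimal generating set chosen among the coordinates on $\Omega_v$. Let $\beta_1,\dots,\beta_n$ be their degrees, let $\Gamma$ be the monoid they generate, and let $\delta$ be the height of $J$.

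\begin{proposition}\label{prop:num}
Suppose that $X_w$ is lci at $e_y$ whenever $v<y\le w$, and that the Hilbert series of $P/J$ is
\[
\prod_{i=1}^{\delta}(1-t^{\theta_i})\Big/\prod_{j=1}^n(1-t^{\beta_j}),\qquad \theta_i\in\Gamma\setminus\{0\}.
\]
Suppose also that $v$ has a cover $s_\beta v\le w$ such that, for each $i$, at most one $j\ne i$ satisfies $\theta_i-\theta_j\in\Gamma+\mathbb Z\beta$. Then $X_w$ is lci at $e_v$.
\end{proposition}

\begin{proof}
Put $y=s_\beta v$. The difference $\ell(y)-\ell(v)$ counts the roots $\gamma\in\Phi_v$ with $-s_\beta\gamma\in\Phi_v$, so $\beta$ is the only such root. It follows that, for every other $\gamma\in\Phi_v$, one of $\gamma$ and $s_\beta\gamma$ lies in $\Phi_y$. Let $\eta$ be a positive integer combination of $\rho^\vee$ and $y\rho^\vee$ that vanishes on $\beta$. Then $\eta$ is positive on $\Phi_v\setminus\{\beta\}$. Order the weights totally, compatibly with addition, comparing first by $\eta$ and then by $\rho^\vee$.

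Let $z$ be the variable of degree $\beta$, and let $\mathfrak p$ be the ideal generated by the other variables. The curve $\cN_{v,y}$ is the $z$-axis, and $\cN_{v,w}$ is lci along it away from $e_v$. So $J/\mathfrak pJ$ has rank $\delta$ over $\C[z]$.

Let $f_1,f_2,\dots$ be homogeneous minimal generators of $J$, with degrees $\mu_1\le\mu_2\le\cdots$. Suppose that there are more than $\delta$ of them. Let $k$ be least such that $f_1,\dots,f_k$ are dependent in $J/\mathfrak pJ$. Comparing $\eta$-degrees in a homogeneous relation gives, for some $a$,
\begin{equation}\label{eq:tors}
z^af_k\in\langle f_1,\dots,f_{k-1}\rangle .
\end{equation}

We claim that $\mu_1,\dots,\mu_k$ occur among the $\theta_i$, counting multiplicity. Let $K$ be the Koszul complex on $f_1,\dots,f_{k-1}$, let $\bar K=K/zK$, and let $b=\eta(\mu_k)$. These elements form part of a regular sequence at $\mathfrak p$, so the graded modules $H_i(K)$ with $i>0$ are killed by a power of $z$. In $\eta$-degrees below $b$, the module $H_0(K)$ agrees with $P/J$ and has no $z$-torsion.

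We use graded rigidity of Koszul homology: if $H_1(\bar K)$ vanishes in $\eta$-degrees below $e$, then $H_i(\bar K)$ vanishes in $\eta$-degrees at most $e$ for all $i\ge2$. This follows from the long exact sequence and Nakayama's lemma, by induction on the number of elements. Combine it with the exact sequences
\[
0\to H_i(K)/zH_i(K)\to H_i(\bar K)\to\ker\bigl(z\mid H_{i-1}(K)\bigr)\to0 .
\]
Induction on $e\le b$ shows that $z$ is injective on $H_i(K)$ in $\eta$-degree $e$ for all $i>0$. So these modules vanish in $\eta$-degrees at most $b$.

The rings $P/J$ and $H_0(K)$ agree in degrees below $\mu_k$, and the first is smaller in degree $\mu_k$. Hence, for some $m>0$,
\[
\prod_i(1-t^{\theta_i})\Big/\prod_{j<k}(1-t^{\mu_j})=1-m\,t^{\mu_k}+\text{higher terms}.
\]
Cancelling common factors and looking at the smallest remaining degree proves the claim.

By the claim and the hypothesis, a homogeneous expression for \eqref{eq:tors} involves at most one $f_j$. So $f_j$ divides $z^af_k$ for some $j<k$. As a minimal generator of a homogeneous prime ideal, $f_j$ is irreducible, and it is not a scalar multiple of $z$. Hence $f_j$ divides $f_k$, which contradicts minimality.
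\end{proof}

Any proof that removes the last hypothesis must use irreducibility, as the next example shows.

\begin{example}
Let $Y=\cN_{21543,52431}$ be the toric variety of Example~\ref{ex:52431}. The union $\partial Y$ of its Schubert divisors is its toric boundary, and the ideal of $\partial Y$ in $Y$ is the canonical module $\omega_Y$.

The degrees of the three $2\times2$ minors have the same sum as the degrees of the six variables. Hence the Koszul complex on the minors has $H_0=\C[Y]$ and $H_1=\omega_Y$, with no shift, and no other homology. The $K$-polynomial of $\partial Y$ is therefore that of a complete intersection of three quadrics. Moreover $\partial Y$ has normal crossings away from the origin. Nevertheless it has codimension three, and its ideal needs the three minors and two cubics.
\end{example}

\section{Questions}

\begin{problem}
Can the exponents in a translate be computed by a combinatorial rule, for example on the Demazure crystal, without linear algebra in $Q$?
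\end{problem}

\begin{problem}
Does Proposition~\ref{prop:num} hold without its last hypothesis in every type?
\end{problem}

For standard graded Koszul algebras, the Hilbert series does detect complete intersections \cite{BD}.

\begin{problem}
Does Proposition~\ref{prop:pattern} hold without the hypothesis on Bruhat order? If so, which are the minimal non-lci patterns in the exceptional types?
\end{problem}

\end{document}
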